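# The critical exponent for nonlinear waves at a cosmological time-singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing Klein–Gordon equation with power $p$ in a FLRW universe of space dimension $3\le d\le5$, whose scale factor vanishes like $|t-t_\pm|^\eta$ with $0<\eta<1$. For the conformal coupling, we prove that finite energy solutions of arbitrary size are in one-to-one correspondence with their data on the singularity when $p\le 1+4/(d-2+\eta)$. This fails for every larger power up to the Sobolev exponent. We also find the sharp range for $\eta\geq1$, and we reach the Sobolev exponent at a Sudden Singularity and at a Slow Big Rip. Above the critical exponent we obtain a partial regularity theorem and, for any coupling, a universal blow-up law at almost every point.

## 1. Introduction

A basic question about a cosmological singularity is whether the fields that reach it can be parametrized by data on it. Much is known for linear waves: see Alho, Fournodavlos and Franzen [1], Bachelot [2], Li [12] and Ringström [15]. For the Einstein–scalar field system, stable formation of a Big Bang and convergence to asymptotic data have been proved in the quiescent regime [5], [6].

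Less is known about large self-interacting fields. Galstian and Yagdjian [7] solve a semilinear equation locally from the Einstein–de Sitter singularity. Nakamura and Yoshizumi [14] prove well-posedness in expanding universes, and blow-up for a focusing interaction in contracting ones. The closest result is in [2]: for the conformal coupling and $p\le d/(d-2)$, the map from Cauchy data to data on the singularity is a homeomorphism of the energy space. In that range the nonlinearity is controlled by the Sobolev embedding, and its coefficient stays bounded at a Big Crunch. The case of a general power is the main problem left open in [2]. We solve it here for the conformal coupling in dimensions $3$, $4$ and $5$.

Let $(\mathbf K,\gamma)$ be a connected $C^\infty$ manifold of bounded geometry and dimension $d\ge3$. We endow $[t_0,t_+)\times\mathbf K$ with the metric $g=dt^2-a^2(t)\gamma$, where $a\in C^2$ is positive and
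$$\frac{d^ja}{dt^j}=\frac{d^j}{dt^j}\big[c_0(t_+-t)^\eta\big]+O\big((t_+-t)^{\eta+\epsilon-j}\big),\qquad j\le2,\tag{1.1}$$
with $c_0>0$. Throughout, $\epsilon$ is a small positive constant. In the terminology of [2], $t_+$ is a $C^1$ Big Crunch if $\eta\ge1$, a $C^0$ Big Crunch if $0<\eta<1$, and a Big Rip if $\eta<0$, called Slow if $\eta>-1$. Sudden Singularities have $\eta=0$. A Big Bang is obtained by reversing time. We study the complex-valued solutions of
$$\Box_gu+m^2u+\xi R_gu+|u|^{p-1}u=0,\qquad p>1.\tag{1.2}$$

We put
$$k=\frac{d-1}2,\qquad \xi_c=\frac{d-1}{4d},\qquad p_c=1+\frac4{d-1},\qquad p_S=1+\frac4{d-2}.$$
In the conformal time $\tau=\int_{t_0}^tdt/a\in[0,\tau_+)$, the function $\varphi=a^ku$ satisfies
$$\partial_\tau^2\varphi-\Delta_{\mathbf K}\varphi+\xi R_\gamma\varphi+V(\tau)\varphi+\lambda(\tau)|\varphi|^{p-1}\varphi=0,\tag{1.3}$$
$$V=m^2a^2+(\xi-\xi_c)\big(2d\,a\ddot a+d(d-1)\dot a^2\big),\qquad\lambda=a^{2-k(p-1)},$$
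where dots denote $t$-derivatives. If $\eta<1$, then $\tau_+$ is finite. With $s=\tau_+-\tau$ we have (see the Appendix)
$$V=\frac q{s^2}+O(s^{\epsilon-2}),\qquad\lambda=\lambda_0s^{-\kappa}(1+O(s^\epsilon)),\qquad\frac{s\lambda'}\lambda=\kappa+O(s^\epsilon),\tag{1.4}$$
where $\lambda_0>0$ and
$$q=(\xi-\xi_c)\frac{d\eta\,((d+1)\eta-2)}{(1-\eta)^2},\qquad\kappa=\frac\eta{1-\eta}\big(k(p-1)-2\big).$$

Let $\mathcal H=H^1(\mathbf K)\times L^2(\mathbf K)$ and $\vec\varphi=(\varphi,\partial_\tau\varphi)$. Let $U(\tau,\tau')$ be the propagator of the linear part of (1.3). The *nonlinear wave operator* is
$$\mathfrak W_+:\ \vec\varphi(0)\longmapsto\lim_{\tau\to\tau_+}U(0,\tau)\vec\varphi(\tau)\quad\text{in }\mathcal H.$$
If $\tau_+<\infty$ and $V\in L^1$, then $U(\tau_+,0)$ exists and is an isomorphism. This is so for $\xi=\xi_c$ and $|\eta|<1$. The limit above then exists exactly when the data on the singularity
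$$(\varphi_0^+,\varphi_1^+)=\lim_{t\to t_+}\big(a^ku,\ a\,\partial_t(a^ku)\big)\tag{1.5}$$
exist in $\mathcal H$. Figure 1 gives the powers for which $\mathfrak W_+$ is a homeomorphism of $\mathcal H$.

| Singularity | $\eta$ | Range of $p$ | Larger $p\le p_S$ |
|---|---|---|---|
| $C^1$ Big Crunch | $[1,\infty)$ | $p<1+\frac2{d-1}\big(1+\frac1\eta\big)$ | fails ($\mathbf K$ compact) |
| $C^0$ Big Crunch | $(0,1)$ | $p\le p_*:=1+\frac4{d-2+\eta}$ | fails |
| Sudden Singularity | $0$ | $p\le p_S$ | none |
| Slow Big Rip | $(-1,0)$ | $p\le p_S$ | none |

*Figure 1. Conformal coupling, $3\le d\le5$. As in [2], the first line needs a positivity assumption.*

The main result is the second line, endpoint included. For a radiation universe ($d=3$, $\eta=1/2$) it gives $p_*=11/3$. This exponent cannot be seen by neglecting spatial derivatives, which would suggest the condition $\kappa<1$, that is $p<4$. It comes from the scaling $\varphi\mapsto h^{-\sigma}\varphi(hs,hx)$ about a point of the singularity, where
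$$\sigma=\frac{\kappa-2}{p-1}.$$
This scaling preserves the energy exactly when $p=p_*$. The positive result also covers a range of couplings, including $\xi=0$ when $0<\eta\le2/(d+1)$.

For $p>p_c$ the contraction feeds energy into the field, and the total energy of (1.3) blows up whenever $\varphi_0^+\neq0$. We show that the energy in the past cone of each point of the singularity nevertheless stays bounded, and that its potential part tends to zero. The tool is the multiplier $\partial_\tau+cs^{-1}(r\partial_r+k)$ with $0<c<1$. It is built from the classical dilation identity, which was used for the energy-critical wave equation by Grillakis [9] and Shatah and Struwe [17], and for superconformal blow-up by Killip, Stovall and Visan [11]. The passage from non-concentration to a space-time bound follows [17].

Above $p_*$, and as long as $\kappa<2$, we prove that $\partial_\tau\varphi$ is unbounded in $L^2$ for generic data. For $d=3$ and more regular data, $\varphi$ still converges locally uniformly outside a closed set of Hausdorff dimension less than $3$.

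Finally, let $\mathbf K$ be compact, $\eta<1$ and $(d\eta-1)(p-1)<4$, with $d$ and $\xi$ arbitrary. We prove that $(t_+-t)^{2/(p-1)}|u|$ converges almost everywhere, either to zero or to an explicit constant. This includes weak solutions with $p>p_S$.

## 2. The Nonlinear Cauchy Problem up to the Singularity

In Sections 2 to 5 we assume $3\le d\le5$ and $1<p\le p_S$. A *solution* on an interval $J$ satisfies $\vec\varphi\in C^0(J;\mathcal H)$ and $\varphi\in L^p_{loc}(J;L^{2p})$.

Choose $C_0$ such that $A=-\Delta_{\mathbf K}+\xi R_\gamma+C_0\ge1$. Then $\|A^{\mu/2}f\|_{L^2}\simeq\|f\|_{H^\mu}$ for $|\mu|\le2$. We use the local Strichartz estimates [10], [13], [20]. Suppose that
$$2<\nu\le\infty,\qquad2\le l<\infty,\qquad\frac2\nu+\frac{d-1}l\le k,\qquad\mu:=\frac d2-\frac dl-\frac1\nu\in[0,1].$$
Then, uniformly for intervals $J\ni\tau_1$ of bounded length,
$$\|\psi\|_{L^\nu(J;L^l)}\lesssim\|\vec\psi(\tau_1)\|_{H^\mu\times H^{\mu-1}}+\|(\partial_\tau^2+A)\psi\|_{L^1(J;H^{\mu-1})}.\tag{2.1}$$
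These estimates hold uniformly in normal charts. By finite speed of propagation, and since $\nu,l\ge2$, they can be summed over a uniformly locally finite atlas of $\mathbf K$.

We introduce
$$\kappa_*=2-\frac{(d-2)(p-1)}2,\qquad\bar\kappa=\min(1,\kappa_*),\qquad\|\psi\|_{Y(J)}^p=\int_J\lambda\|\psi\|_{L^{2p}}^p\,d\tau,$$
and we note that
$$\kappa_*-\kappa=\frac{4-(p-1)(d-2+\eta)}{2(1-\eta)}=-(p-1)\Big(\frac{d-2}2+\sigma\Big).\tag{2.2}$$
In this section we make the following assumption.

**(H)** *The asymptotics (1.4) hold with $q\ge0$, and $V\in L^1$ if $p=p_S$. Moreover, either $\kappa<\bar\kappa$ (subcritical case), or $\kappa=\kappa_*$ and $p>p_c$ (critical case).*

In the critical case $p>2$, because $d\le5$. For small $\theta\ge0$ we define $p_\theta=p-\theta(p+1)$, and we define $l_\theta$ by $p_\theta/l_\theta=\frac12-\theta$.

**Lemma 2.1.** *Assume (H). Let $\psi$ solve the linear part of (1.3) with a source $F$ on $J=[\tau_1,\tau_+)$. Put $s_1=\tau_+-\tau_1$ and $D=\|\vec\psi(\tau_1)\|_{\mathcal H}+\|F\|_{L^1(J;L^2)}$. Then, uniformly in $\tau_1$ and $\tau$,*
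$$\|\psi\|_{L^\infty(J;H^1)}\lesssim D,\qquad\|U(0,\tau)(0,f)\|_{\mathcal H}\lesssim\|f\|_{L^2},\tag{2.3}$$
$$\|\psi\|_{Y(J)}^p\lesssim s_1^{\bar\kappa-\kappa}D^p.\tag{2.4}$$
*In the critical case we also have, for small $\theta>0$,*
$$\int_J\lambda^{1-\theta}\|\psi\|_{L^{l_\theta}}^{p_\theta}\,d\tau\lesssim D^{p_\theta}.\tag{2.5}$$

*Proof.* By the Duhamel formula and Minkowski's inequality we may take $F=0$. The spectral theorem reduces the equation to $y''+(\omega_0^2+V-C_0)y=0$ with $\omega_0\ge1$. The function $\omega^2=\omega_0^2+qs^{-2}+s^{\epsilon-2}$ increases with $\tau$. Hence $I=|y|^2+\omega^{-2}|y'|^2$ satisfies
$$I'\le Cs^{\epsilon-2}\omega^{-1}I\le Cs^{\epsilon/2-1}I,$$
and therefore
$$\omega_0^2I(\tau)\lesssim\omega_0^2|y(\tau_1)|^2+|y'(\tau_1)|^2.\tag{2.6}$$
This gives the first bound in (2.3). Let $y_0,y_1$ be the solutions with data $(1,0)$ and $(0,1)$ at $\tau=0$. Their Wronskian is $1$, so $U(0,\tau)$ maps $(0,1)$ to $(-y_1(\tau),y_0(\tau))$. The second bound follows from (2.6) as well.

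If $p\le d/(d-2)$, then $\kappa<\bar\kappa=1$, and (2.4) follows from $H^1\subset L^{2p}$. Otherwise $\bar\kappa=\kappa_*$. Define $\nu$ by $1/\nu=d/2-1-d/l_\theta$, so that
$$1-p_\theta/\nu=(1-\theta)\kappa_*.$$
For $\theta=0$ we have $0<1/\nu\le1/p_S<1/2$. We also have $2/\nu+(d-1)/l_0<k$, since $(d-3)p<d+1$. Thus $(\nu,l_\theta)$ and all nearby pairs are admissible. If $p=p_S$, then $\nu=p_\theta$ and $\kappa\le0$, and it suffices to apply (2.1) with the source $(C_0-V)\psi\in L^1L^2$.

Suppose now that $0<\kappa_*<1$. Let $J_j=J\cap\{2^{-j-1}<s\le2^{-j}\}$. Let $\psi_n$ be the spectral projection of $\psi$ on $2^n\le A^{1/2}<2^{n+1}$, and put $c_n=\|\vec\psi_n(\tau_1)\|_{\mathcal H}$. We claim that, for small $\delta>0$,
$$2^{j(1/p_\theta-1/\nu)}\|\psi_n\|_{L^{p_\theta}(J_j;L^{l_\theta})}\lesssim2^{-\delta|n-j|}c_n.\tag{2.7}$$
For $n\le j$ this follows from (2.3) and the embedding $H^{1+1/\nu}\subset L^{l_\theta}$. For $n>j$ we have $\omega\simeq\omega_0$ on $J_j$, so (2.6) gives
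$$\sup_{J_j}\|\vec\psi_n\|_{H^{1-\delta}\times H^{-\delta}}+\|(V-C_0)\psi_n\|_{L^1(J_j;H^{-\delta})}\lesssim2^{-\delta n}c_n.$$
We apply (2.1) with $1/\nu+\delta\le1/p_\theta$ in place of $1/\nu$, and then Hölder's inequality in time. This proves (2.7).

By Young's inequality, the sequence $2^{j(1-\theta)\kappa_*/p_\theta}\|\psi\|_{L^{p_\theta}(J_j;L^{l_\theta})}$ has $\ell^2$ norm $O(D)$. In the subcritical case we take $\theta=0$ and sum a geometric series to get (2.4). In the critical case $\ell^2\subset\ell^{p_\theta}$, which gives (2.4) and (2.5). *Q.E.D.*

Let $S(\tau)\Phi$ denote the first component of $U(\tau,0)\Phi$, and put $F(\varphi)=\lambda|\varphi|^{p-1}\varphi$. In terms of $\Phi(\tau)=U(0,\tau)\vec\varphi(\tau)$, equation (1.3) reads
$$\varphi(\tau)=S(\tau)\Phi(\tau),\qquad\Phi(\tau)=\Phi(\tau_1)-\int_{\tau_1}^\tau U(0,\tau')\big(0,F(\varphi)(\tau')\big)\,d\tau'.\tag{2.8}$$
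This formulation also makes sense for $\tau_1=\tau_+$.

**Lemma 2.2.** *Assume (H).*

1. *Given $\tau_1\in[0,\tau_+]$ and $\Phi(\tau_1)\in\mathcal H$, equation (2.8) has a unique solution with finite $Y$ norm near $\tau_1$. Two solutions whose data agree on an open set agree in its domain of dependence.*
2. *If $\|\varphi\|_{Y(\tau_1,\tau_2)}<\infty$ with $\tau_2\le\tau_+$, then $\Phi$ is continuous on $[\tau_1,\tau_2]$. The flow is then bi-Lipschitz between neighbourhoods of $\Phi(\tau_1)$ and $\Phi(\tau_2)$.*
3. *There is $\epsilon_0>0$, independent of $\tau_1<\tau_+$, with the following property. If $s_1^{\bar\kappa-\kappa}\|\vec\varphi(\tau_1)\|_{\mathcal H}^{p-1}\le\epsilon_0$, the solution exists on $[\tau_1,\tau_+)$ and has finite $Y$ norm there.*

*Proof.* Hölder's inequality gives
$$\|F(\varphi)-F(\hat\varphi)\|_{L^1L^2}\lesssim(\|\varphi\|_Y+\|\hat\varphi\|_Y)^{p-1}\|\varphi-\hat\varphi\|_Y.$$
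By Lemma 2.1, the integral in (2.8) contributes $O(\|F(\varphi)\|_{L^1L^2})$ both to $\sup\|\Phi\|_{\mathcal H}$ and to $\|\varphi\|_Y$. So (2.8) is a contraction on a small ball of $Y(J)$ whenever $\|S(\cdot)\Phi(\tau_1)\|_{Y(J)}$ is small. This is true for short intervals $J$ and, by (2.4), in the situation of (3).

For (2), divide the interval into finitely many pieces on which $\|\varphi\|_Y$ is small. For the domain of dependence, apply the same difference estimate with the source restricted to that domain. *Q.E.D.*

Assumption (H) always holds, with $q=\kappa=0$, when $\tau_+$ is replaced by a regular time. The local theory on $[0,\tau_+)$ is therefore available for all $\eta$ and $\xi$.

## 3. At a $C^0$ Big Bang/Crunch, a Sudden Singularity or a Slow Big Rip

**Theorem 3.1.** *Let $3\le d\le5$ and $1<p\le p_S$. For all $\eta$ and $\xi$, the Cauchy problem for (1.3) is globally well posed in $\mathcal H$ on $[0,\tau_+)$. Assume moreover one of the following:*

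*(a) $0<\eta<1$, $\ 0\le q<\dfrac{d^2-1}{12}$ and $p\le1+\dfrac4{d-2+\eta}$;*

*(b) $-1<\eta\le0$ and $V\in L^1(0,\tau_+)$.*

*Then $\mathfrak W_+$ is a bijection of $\mathcal H$ onto itself, and $\mathfrak W_+$ and $\mathfrak W_+^{-1}$ are locally Lipschitz. In particular, for $\xi=\xi_c$ the limits (1.5) exist for every solution, and $(u,\partial_tu)(t_0)\mapsto(\varphi_0^+,\varphi_1^+)$ is a homeomorphism of $\mathcal H$.*

The condition on $q$ holds for $\xi=\xi_c$. It also holds for $0\le\xi\le\xi_c$ when $\eta\le2/(d+1)$, since then $0\le q\le1/4$. Case (b) includes the Big Brake of [2] with any coupling. Global existence at regular times is a variant of the results of [9], [17], and the proof below yields it with no extra work.

We first establish the monotonicity formula. Fix $x_0\in\mathbf K$. Let $r$ be the distance to $x_0$, and put $B_\rho=\{r<\rho\}$ and $Z=r\partial_r$. For small $s$ we define
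$$e(\tau,\rho)^2=\int_{B_\rho}|\partial_\tau\varphi|^2+|\nabla\varphi|^2+\frac{|\varphi|^2}{s^2},\qquad e(\tau)=e(\tau,s),$$
$$E_0=\frac12\int_{B_s}|\partial_\tau\varphi|^2+|\nabla\varphi|^2,\qquad N=\frac1{s^2}\int_{B_s}|\varphi|^2,\qquad P=\frac\lambda{p+1}\int_{B_s}|\varphi|^{p+1},$$
$$M=\frac1s\,\mathrm{Re}\int_{B_s}\partial_\tau\bar\varphi\,(Z\varphi+k\varphi),\qquad\Sigma=\frac k{2s}\int_{\partial B_s}|\varphi|^2.$$
From these we form
$$E=E_0+\frac q2N+P,\qquad Q_\pm=E_0\pm M+\Sigma,\qquad\mathcal F_c=E+c(M+\Sigma).$$
We also put $\alpha=k(p-1)-1$.

**Lemma 3.2.** *Assume (1.4) with $q\ge0$. Let $c\in(0,1)$ satisfy $(2+c)q<c(d^2-1)/4$. There are $c',C>0$ such that, for every solution and all small $s$, we have $\mathcal F_c\simeq e^2+P$ and, in the sense of distributions,*
$$s\frac{d\mathcal F_c}{d\tau}\le-c'Q_-+(\kappa-c\alpha)P+Cs^\epsilon\mathcal F_c.\tag{3.1}$$

*Proof.* We have $|Z|=r$ and $\nabla Z=\mathrm{Id}+O(r^2)$. The divergence theorem gives $\Sigma=\frac k{2s^2}\int_{B_s}\mathrm{div}(|\varphi|^2Z)$. Hence $\Sigma\lesssim N+N^{1/2}e$, and
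$$Q_\pm=\frac12\int_{B_s}\Big|\partial_\tau\varphi\pm\frac{Z\varphi+k\varphi}s\Big|^2+\Big(|\nabla\varphi|^2-\frac{|Z\varphi|^2}{s^2}\Big)+k(\mathrm{div}Z-k)\frac{|\varphi|^2}{s^2}.\tag{3.2}$$
Since $k(d-k)=(d^2-1)/4$, it follows that
$$Q_\pm\ge\Big(\frac{d^2-1}8-Cs^2\Big)N.\tag{3.3}$$
As $\mathcal F_c=(1-c)E_0+cQ_++\frac q2N+P$, we obtain $\mathcal F_c\simeq e^2+P$.

Suppose first that $\varphi$ is $C^2$. We treat $(\xi R_\gamma+V-qs^{-2})\varphi$ as a source. Its norm in $L^2(B_s)$ is $O(s^{\epsilon-1}e)$. On $\partial B_s$ we put $L=\partial_\tau-\partial_r$ and
$$\Theta=\frac12\big(|\nabla\varphi|^2-|\partial_r\varphi|^2\big)+\frac{q|\varphi|^2}{2s^2}+\frac{\lambda|\varphi|^{p+1}}{p+1}\ge0.$$
Multiply (1.3) by $\partial_\tau\bar\varphi$ and by $Z\bar\varphi+k\bar\varphi$, and integrate over the ball $B_s$, which shrinks at unit speed. This gives the first two identities below. The third follows from $\Delta_{\mathbf K}r=(d-1)/r+O(r)$. Each holds up to an error $O(s^{\epsilon-1}\mathcal F_c)$:
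$$E'=\frac{qN+\kappa P}s-\int_{\partial B_s}\Big(\frac12|L\varphi|^2+\Theta\Big),$$
$$M'=\frac1s\Big(M-E_0+\frac q2N-\alpha P\Big)+\int_{\partial B_s}\Big(\frac12|L\varphi|^2-\Theta-\frac ks\,\mathrm{Re}\,\bar\varphi L\varphi\Big),$$
$$\Sigma'=-\frac{d-2}s\,\Sigma+\frac ks\,\mathrm{Re}\int_{\partial B_s}\bar\varphi L\varphi.$$
The terms $\bar\varphi L\varphi$ cancel in $\mathcal F_c'$. Up to the same error,
$$\mathcal F_c'=\frac1s\Big[-cQ_--c(d-3)\Sigma+\Big(1+\frac c2\Big)qN+(\kappa-c\alpha)P\Big]-\int_{\partial B_s}\Big(\frac{1-c}2|L\varphi|^2+(1+c)\Theta\Big).$$
We drop the boundary integral and the term $-c(d-3)\Sigma$, and we use (3.3). This gives (3.1).

For a general solution we work on a compact time interval. We approximate the data in $\mathcal H$, and the source $(\partial_\tau^2+A)\varphi$ in $L^1L^2$, by smooth functions. The resulting smooth $\varphi_n$ converge to $\varphi$ in energy norm and, by (2.1) or the Sobolev embedding, in $L^pL^{2p}$. They therefore solve (1.3) up to an error that tends to zero in $L^1L^2$. The integrated form of (3.1) passes to the limit. *Q.E.D.*

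The same approximation justifies the other energy identities of Sections 3 to 5.

*Proof of the Theorem.* Assume (a) or (b), and let $\varphi$ be a solution on some interval $[\tau_0,\tau_+)$. We shall check that (H) holds and that, for each $x_0$,
$$s^{\bar\kappa-\kappa}e(\tau)^{p-1}\longrightarrow0\qquad(\tau\to\tau_+).\tag{3.4}$$
Every $c<1$ close to $1$ is allowed in Lemma 3.2. If $q=0$, every $c\in(0,1)$ is allowed.

*Step 1: the subcritical case.* Suppose that $\eta<0$ or $p<1+4/(d-2+\eta)$. By (3.1), $e^2\lesssim s^{-\delta}$ with $\delta=\max(0,\kappa-c\alpha)$. So (H) and (3.4) follow once we have
$$\kappa+\delta(p-1)/2<\bar\kappa.\tag{3.5}$$
There are three cases.

* Let $p\ge p_c$. Then $\bar\kappa=\kappa_*$, and $\kappa<\kappa_*\le1\le\alpha$ by (2.2). For $c$ close to $1$ we have $\delta=0$.
* Let $p<p_c$ and $\eta\ge0$. Then $\kappa\le0<\bar\kappa$. If $\alpha\ge0$, then $\delta=0$. If $\alpha<0$, then $p<1+1/k\le2$, $\bar\kappa=1$ and $\delta<1$.
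* Let $p<p_c$ and $-1<\eta<0$. Then $q=0$ and $0<\kappa<1-k(p-1)/2$. Hence $\kappa(p+1)/2<1-(k-1)(p-1)/2\le\bar\kappa$. We take $c$ small, so that $\delta$ is close to $\kappa$.

In each case (3.5) holds.

*Step 2: non-concentration in the critical case.* Now $0\le\eta<1$ and $p=1+4/(d-2+\eta)>p_c$. Thus (H) holds and $\kappa=\kappa_*<1<\alpha$. For all $c$ close to $1$, (3.1) shows that $\mathcal F_c$ has a finite limit, that $e$ is bounded, and that
$$\int^{\tau_+}(Q_-+P)\,\frac{d\tau}s<\infty.\tag{3.6}$$
Taking two values of $c$, we see that $E$ and $M+\Sigma$ converge separately.

By (3.3) and (3.6), $N$ is integrable for the measure $d\tau/s$. Also $|sN'|\lesssim e^2$ is bounded. Hence $N\to0$, and then $\Sigma\to0$. It follows that
$$Q_-+P=E-(M+\Sigma)+2\Sigma-\frac q2N$$
converges. By (3.6) its limit is zero.

*Step 3: decay of the energy in the cone.* We remain in the critical case. Let $\Gamma=\{\tau\ge\tau_1,\ r<s\}$. By rescaling to the unit ball, we extend the restriction of $\vec\varphi(\tau_1)$ to $B_{s_1}$ to an element of $\mathcal H$ with norm $O(e(\tau_1))$. Let $\psi$ be the linear solution with these data and with source $-\mathbf 1_\Gamma F(\varphi)$. Then $\psi=\varphi$ in $\Gamma$. By Hölder's inequality,
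$$\|F(\varphi)\|_{L^2(B_s)}\lesssim P^\theta\lambda^{1-\theta}\|\psi\|_{L^{l_\theta}}^{p_\theta}.$$
Put $X(\tau)=\int_{\tau_1}^\tau\|F(\varphi)\|_{L^2(B_s)}$. Applying (2.5) with the source cut off at time $\tau$, we obtain
$$X(\tau)\le C\Big(\sup_{[\tau_1,\tau_+)}P\Big)^\theta\big(e(\tau_1)+X(\tau)\big)^{p_\theta}.$$
Since $e$ is bounded and $P\to0$, a continuity argument gives $X\le1$ when $\tau_1$ is close to $\tau_+$.

By (2.3), we now have $\psi(\tau)=S(\tau)\Psi_++o(1)$ in $H^1$ for some $\Psi_+\in\mathcal H$. We claim that $\|\nabla S(\tau)\Psi_+\|_{L^2(B_s)}\to0$. The operators $S(\tau):\mathcal H\to H^1$ are uniformly bounded, so we may assume that $\Psi_+$ has bounded spectral support. Then $S(\tau)\Psi_+$ is bounded in $H^2$, and the claim follows from the Sobolev and Hölder inequalities.

Thus $\|\nabla\varphi\|_{L^2(B_s)}\to0$. Since $N\to0$ and $Q_-\to0$, formula (3.2) gives $\|\partial_\tau\varphi\|_{L^2(B_s)}\to0$. This proves (3.4).

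*Step 4: the space-time bound.* Fix $x_0$, and choose $\tau_1$ at which the quantity in (3.4) is very small. It remains small when $B_{s_1}$ is enlarged to $B_{s_1+h}$, for some $h\in(0,s_1)$. We extend the data from this ball and apply Lemma 2.2 (3). We obtain a solution with finite $Y$ norm that equals $\varphi$ on $[\tau_1,\tau_+)\times B_h$.

Outside a large compact set, $\vec\varphi(\tau_0)$ is small in $\mathcal H$, and the same lemma applies there. Finitely many balls $B_h$ cover the remaining compact part of $\mathbf K$. Therefore
$$\|\varphi\|_{Y(\tau_0,\tau_+)}<\infty.\tag{3.7}$$

*Step 5: conclusion.* For arbitrary $\eta$ and $\xi$, any regular time satisfies (b) with exponent $0$, in either time direction. By (3.7) and Lemma 2.2, a solution cannot end at such a time. This proves global well-posedness.

Under (a) or (b), every solution satisfies (3.7), so $\mathfrak W_+$ is defined on all of $\mathcal H$. Lemma 2.2 (1) at $\tau_1=\tau_+$, followed by global existence backwards in time, shows that $\mathfrak W_+$ is bijective. Lemma 2.2 (2) gives the Lipschitz properties. *Q.E.D.*

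## 4. At a $C^1$ Big Bang/Crunch

For $\eta\ge1$ we have $\tau_+=\infty$ and $V-V_+\in L^1$. Here $V_+=c_0^2d(d-1)(\xi-\xi_c)$ if $\eta=1$, and $V_+=0$ otherwise. The bound on $p$ below appears in [2] as a sufficient condition, together with $p\le d/(d-2)$. We remove the latter restriction, and we prove necessity by the method of Glassey [8].

**Theorem 4.1.** *Let $\eta\ge1$, and assume $A_+:=-\Delta_{\mathbf K}+\xi R_\gamma+V_+\ge\delta>0$. If*
$$p<1+\frac2{d-1}\Big(1+\frac1\eta\Big),\tag{4.1}$$
*then $\mathfrak W_+$ is a locally bi-Lipschitz homeomorphism of $\mathcal H$. If (4.1) fails and $\mathbf K$ is compact, the only possible value of $\mathfrak W_+$ is $0$.*

*Proof.* The propagator $U$ is uniformly bounded on $\mathcal H$. Since $\lambda\,d\tau=a^{1-k(p-1)}dt$, condition (4.1) is equivalent to $\lambda\in L^1(0,\infty)$.

Assume (4.1). Then $p<p_c$, so $\lambda$ is eventually decreasing. By the Gronwall lemma, the energy
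$$\frac12\|\partial_\tau\varphi\|_{L^2}^2+\frac12\langle A_+\varphi,\varphi\rangle+\frac\lambda{p+1}\|\varphi\|_{L^{p+1}}^{p+1}$$
is bounded. Applying (2.1), or the Sobolev embedding, on unit intervals gives (2.4) with $s_1^{\bar\kappa-\kappa}$ replaced by $\sum_{n\ge0}\sup_{[n,n+1]}\lambda(\tau_1+\cdot)$. This sum tends to zero as $\tau_1\to\infty$. Hence Lemma 2.2 holds, and its third part applies to every solution for large $\tau_1$. We conclude as in Step 5.

Now suppose only that $\mathfrak W_+\vec\varphi(0)=\Phi_+$ exists, and put $\psi=S(\cdot)\Phi_+$. Then $\vec\varphi-\vec\psi\to0$ in $\mathcal H$. Since $H^1\subset L^{p+1}$,
$$\frac d{d\tau}\,\mathrm{Re}\int_{\mathbf K}\big(\varphi\,\partial_\tau\bar\psi-\bar\psi\,\partial_\tau\varphi\big)=\lambda\big(\|\psi\|_{L^{p+1}}^{p+1}+o(1)\big),\tag{4.2}$$
and the integral on the left is bounded.

Let $\mathbf K$ be compact and $\Phi_+\ne0$. The component of $\psi$ along some eigenfunction of $A_+$ is then asymptotic to a nonzero harmonic oscillation. Hence $\liminf_n\int_n^{n+1}\|\psi\|_{L^{p+1}}^{p+1}>0$. As $\lambda'/\lambda$ is bounded, (4.2) forces $\lambda\in L^1$. *Q.E.D.*

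## 5. Above the Critical Exponent (Conformal Coupling)

**Theorem 5.1.** *Let $0<\eta<1$, $\xi=\xi_c$ and $p_*<p\le p_S$. Then $\mathfrak W_+$ is not a bijection of $\mathcal H$. More precisely:*

1. *If $\kappa\ge1$, every solution for which the limits (1.5) exist has $\varphi_0^+=0$.*
2. *If $\kappa<2$, that is $p<1+\frac4{(d-1)\eta}$, every solution $\varphi$ converges in $L^2$. However, for a dense $G_\delta$ set of data in $\mathcal H$,*
$$\limsup_{\tau\to\tau_+}\|\partial_\tau\varphi(\tau)\|_{L^2}=\infty.$$
3. *Let $\kappa<2$, $d=3$ and $\vec\varphi(0)\in H^2\times H^1$. There is a closed set $\mathbf S\subset\mathbf K$, of Hausdorff dimension at most $3+2\sigma<3$, such that $\varphi(\tau)$ converges in $H^2_{loc}(\mathbf K\setminus\mathbf S)$.*

Part (1) follows from (4.2), because $\psi(\tau)\to\varphi_0^+$ in $H^1$ and $\lambda\notin L^1$.

From now on $\kappa<2$. Then $p>2$, $\kappa>0$ and $V$ is bounded. By (2.2), $-\frac{d-2}2<\sigma<0$. Put $G(z)=|z|^{p+1}/(p+1)$. The total energy $\mathbf E=\frac12\|\vec\varphi\|_{\mathcal H}^2+\lambda\int G(\varphi)$ satisfies
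$$-C\mathbf E\le\mathbf E'\le\Big(\frac\kappa s+Cs^{\epsilon-1}\Big)\mathbf E.\tag{5.1}$$
Hence $\mathbf E\lesssim s^{-\kappa}$, so $\partial_\tau\varphi\in L^1L^2$ and $\varphi$ converges in $L^2$.

The first lemma constructs small waves that the contraction amplifies. It uses the small dispersion method of [4] and a relative energy as in [18]. A Baire argument for norm inflation was used by Sun and Tzvetkov [19].

**Lemma 5.2.** *Let $x_0\in\mathbf K$, $R>0$, $\delta>0$ and $h_0\in(0,\tau_+)$. There is a solution $\psi$ of (1.3), supported in $\{r\le s+h_0\}$, such that $\|\vec\psi\|_{\mathcal H}\le\delta$ at $s=h_0$, and $\|\partial_\tau\psi\|_{L^2}>R$ at some later time.*

*Proof.* Take a real $\chi\in C_0^\infty(\{y\in\mathbb R^d:|y|<1\})$ with $\|\chi\|_{L^2}=2R$. For $\varsigma\ge1$ let $v(\varsigma,y)$ solve
$$v_{\varsigma\varsigma}+\lambda_0\varsigma^{-\kappa}|v|^{p-1}v=0,\qquad v(1,y)=0,\qquad v_\varsigma(1,y)=\chi(y).$$
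This function is $C^2$ because $p>2$. Put $W=\lambda_0\varsigma^{-\kappa}G(v)$ and $H=\frac12v_\varsigma^2+W$. Then $H_\varsigma=-\kappa W/\varsigma$. Hence $H$ decreases, $\int_1^\infty W\,d\varsigma/\varsigma<\infty$, and $|vv_\varsigma|\lesssim\varsigma^{\kappa/(p+1)}$. Since $\kappa<p+1$, the identity
$$\Big(\frac{vv_\varsigma}\varsigma\Big)_\varsigma=\frac{v_\varsigma^2-(p+1)W}\varsigma-\frac{vv_\varsigma}{\varsigma^2}$$
shows that $\int_1^\infty H\,d\varsigma/\varsigma<\infty$. So $H$ decreases to zero. Given $\delta_1>0$, we can therefore fix $\Lambda$ with $\int H(\Lambda,y)\,dy\le\delta_1$.

For small $h$, define $\rho$ by $\rho^d=h^{2-2\sigma}$. As $h\to0$ we have $\rho\to0$ and
$$h/\rho=h^{(d-2+2\sigma)/d}\longrightarrow0.$$
This is where $p>p_*$ is needed. In normal coordinates $x$ at $x_0$, put $\Psi=h^\sigma v(s/h,x/\rho)$ for $h\le s\le\Lambda h$. Then $\|\Psi\|_{L^2}\lesssim h$ and $\|\nabla\Psi\|_{L^2}\lesssim h/\rho$. At $s=h$ we have $\|\partial_\tau\Psi\|_{L^2}\to2R$. At $s=\Lambda h$ the energy of $\Psi$ tends to $\int H(\Lambda,y)\,dy$. Moreover $\Psi$ solves (1.3) up to an error $\mathcal R$ with
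$$\|\mathcal R\|_{L^1L^2}\lesssim(h/\rho)^2+h^\epsilon.$$

Let $\psi=\Psi+z$ be the exact solution with the same data at $s=h$. It is real-valued. Put
$$\mathcal E=\int\frac12\big(|\partial_\tau z|^2+|\nabla z|^2+h^{-2}z^2\big)+\lambda\big[G(\Psi+z)-G(\Psi)-G'(\Psi)z\big].$$
By uniform convexity, the bracket is $\gtrsim|z|^{p+1}$. In $\mathcal E'$, the only term that is not plainly $O(h^{-1}\mathcal E+\|\mathcal R\|_{L^2}\mathcal E^{1/2})$ is the integral of
$$\lambda\,\partial_\tau\Psi\,\big(G'(\Psi+z)-G'(\Psi)-G''(\Psi)z\big).$$
Its modulus is bounded by
$$C\lambda h^{\sigma-1}\big(h^{\sigma(p-2)}z^2+|z|^p\big)\lesssim h^{-1}\big(h^{-2}z^2+\lambda|z|^{p+1}\big),$$
since $\lambda h^{\sigma(p-1)}\simeq h^{-2}$. So this term is also $O(h^{-1}\mathcal E)$.

By the Gronwall lemma, $\mathcal E\to0$ uniformly on $h\le s\le\Lambda h$. For small $h$, the energy of $\psi$ at $s=\Lambda h$ is therefore at most $2\delta_1$. By the first inequality in (5.1), it is at most $C\delta_1$ at all earlier times, where $C$ depends only on the equation. Finally, $\psi$ is supported in $\{r\le\rho+|s-h|\}$. We choose $\delta_1$, and then $h$, small enough. *Q.E.D.*

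To insert such a wave into a given solution $\varphi$, we first make room for it. Fix $\vartheta$ with
$$\frac{d-2}2+\sigma<\vartheta<\frac{d-2}2,$$
and put $\tau_j=\tau_+-2^{-j}$. We call $x_0$ *good* if
$$e(\tau_j,9\cdot2^{-j})\le2^{-j\vartheta}\qquad\text{for all large }j.\tag{5.2}$$
At time $\tau_j$, the integrand defining $e^2$ has integral $O(2^{2j})$ over $\mathbf K$. By the Vitali lemma, the points where the $j$-th inequality fails are covered by $O(2^{j(2+2\vartheta)})$ balls of radius $O(2^{-j})$. The points that are not good thus form a set of Hausdorff dimension at most $2+2\vartheta<d$. This is the familiar covering argument of partial regularity theory [3].

**Lemma 5.3.** *The data of the solutions that vanish near some point of $\{\tau_+\}\times\mathbf K$ are dense in $\mathcal H$.*

*Proof.* Let $\varphi$ be a solution and $x_0$ a good point. Let $\chi$ be a smooth function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For large $n$, let $\tilde\varphi$ be the solution with data $(1-\chi(2^nr))\vec\varphi(\tau_n)$ at $\tau_n$. It vanishes where $s\le2^{-n}$ and $r<2^{-n}$.

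For $j\le n$, let $\zeta_j$ be the distance in $\mathcal H$ between the data of $\tilde\varphi$ and $\varphi$ at $\tau_j$. We have $\zeta_n\lesssim2^{-n\vartheta}$, and at $\tau_j$ the difference is supported in $\{r\le3\cdot2^{-j}\}$.

Multiply the data of both solutions at $\tau_j$ by $\chi(2^jr/3)$. On $[\tau_{j-1},\tau_j]$ this changes neither solution in $\{r<5\cdot2^{-j}\}$. It does not change their difference either, since the latter is supported in $\{r\le4\cdot2^{-j}\}$ before and after truncation. As long as $\zeta_j\le2\zeta_n$, the truncated data have norm $O(2^{-j\vartheta})$.

On this interval, (2.1) and Hölder's inequality give $\|\psi\|_Y^p\lesssim2^{j(\kappa-\kappa_*)}D^p$ for linear solutions. By (2.2),
$$\beta:=\vartheta(p-1)-(\kappa-\kappa_*)>0.$$
For large $j$, the contraction argument therefore applies to the truncated solutions and yields
$$\zeta_{j-1}\le\big(1+C2^{-j}+C2^{-j\beta}\big)\zeta_j.$$
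Choose $j_0$, independent of $n$, such that the product of these factors over $j>j_0$ is at most $2$. Downward induction gives $\zeta_{j_0}\le2\zeta_n$, which tends to zero as $n\to\infty$. We conclude by continuity of the flow on $[0,\tau_{j_0}]$. *Q.E.D.*

*Proof of Theorem 5.1 (2).* Let $\mathcal O_R$ be the set of data for which $\sup_\tau\|\partial_\tau\varphi\|_{L^2}>R$. It is open. Let $\tilde\varphi$ be a solution that vanishes on $\{s\le3h_0,\ r\le3h_0\}$, and let $\psi$ be given by Lemma 5.2. For $s\le h_0$ their supports are disjoint, so $\tilde\varphi+\psi$ is a solution there. Continued back to $\tau=0$, it has data in $\mathcal O_R$. These data tend to those of $\tilde\varphi$ as $\delta\to0$. By Lemma 5.3, $\mathcal O_R$ is dense. The Baire theorem applied to $\bigcap_{R\in\mathbb N}\mathcal O_R$ ends the proof. *Q.E.D.*

*Proof of Theorem 5.1 (3).* Here $3<p\le5$. On $\mathbf K$, and on any ball, we have
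$$\|F(\varphi)\|_{H^1}\lesssim\lambda\|\varphi\|_{L^{3(p-1)}}^{p-1}\|\varphi\|_{W^{1,6}}.\tag{5.3}$$
The pair $l=3(p-1)$, $1/\nu=1/2-1/(p-1)$ is admissible in (2.1) with $\mu=1$, and $\nu\ge p-1$. Hence the regularity $H^2\times H^1$ persists on $[0,\tau_+)$.

Let $x_0$ be good. Applying (2.1) to the truncated solutions of the previous proof, we get
$$\|\varphi\|_{H^1(B_{2s})}\lesssim s^\vartheta,\qquad\int_{\tau_{j-1}}^{\tau_j}f\,d\tau\lesssim2^{-j\beta},\qquad\text{where }f=\lambda\|\varphi\|_{L^{3(p-1)}(B_{2s})}^{p-1}.$$
In particular $f$ is integrable near $\tau_+$.

Put $h=2^{-n}$. For $s\ge h$, let $D_2(\tau)$ be the norm of $\vec\varphi$ in $(H^2\times H^1)(B_{s+h})$. The scaled Sobolev inequality gives $\|\varphi\|_{W^{1,6}(B_{s+h})}\lesssim D_2+s^{\vartheta-1}$. We apply the energy inequality in the cone $\{r\le s+h\}$ to $\varphi$ and to its first derivatives in normal coordinates. With (5.3) this gives
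$$D_2(\tau)\lesssim1+\int_{\tau_{j_0}}^\tau\big((1+f)D_2+fs^{\vartheta-1}\big).$$
Hence $D_2(\tau_n)\lesssim h^{\vartheta-1}$.

We now use the norms $|\psi|_i=h^{-3/2}\|(1-h^2\Delta_{\mathbf K})^{i/2}\psi\|_{L^2}$. Uniformly in $h$, the norm $|\cdot|_2$ controls the $L^\infty$ norm. The map $\psi\mapsto|\psi|^{p-1}\psi$ has Lipschitz constant $O(\rho^{p-1})$ on the ball of radius $\rho$ for this norm.

Cut off $\vec\varphi(\tau_n)$ between the radii $3h/2$ and $2h$. By (5.2) and the bound on $D_2$, the resulting data satisfy $|\psi_0|_2+h|\psi_1|_1\lesssim h^{\vartheta-1/2}$. The Duhamel kernel $\sin\big((\tau-\tau')\sqrt{-\Delta_{\mathbf K}}\big)/\sqrt{-\Delta_{\mathbf K}}$ has norm at most $\tau_+-\tau'$. On the ball of radius $Ch^{\vartheta-1/2}$ in $C^0([\tau_n,\tau_+];H^2)$, the integral equation therefore has Lipschitz constant
$$O\big(h^2+h^{2-\kappa}h^{(\vartheta-1/2)(p-1)}\big)=O(h^2+h^\beta).$$
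For large $n$ it is a contraction. Its fixed point equals $\varphi$ for $r<h/2$, so $\varphi$ converges in $H^2$ near $x_0$.

Let $\mathbf S$ be the closed set of points that have no such neighbourhood. It contains no good point, so its dimension is at most $2+2\vartheta$. Finally, let $\vartheta$ decrease to $\frac12+\sigma$. *Q.E.D.*

## 6. At a Big Bang/Crunch/Rip (Any Coupling)

In this section $\mathbf K$ is compact and $\eta<1$, while $d\ge3$, $\xi\in\mathbb R$ and $p>1$ are arbitrary. A *finite energy solution* is either a solution given by Theorem 3.1, or a weak solution obtained as a limit of Galerkin approximations. These are built on the eigenfunctions of $\Delta_{\mathbf K}$, with data converging in $(H^1\cap L^{p+1})\times L^2$. Such weak solutions exist for all data in this space, by the compactness argument that goes back to Segal [16].

When spatial derivatives are neglected, the linear equation has the growth rates $(t_+-t)^{-X}$, where $X$ is a root of
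$$\Pi(X)=X^2+(1-d\eta)X+\xi d\eta\big((d+1)\eta-2\big).$$
The rate associated with the nonlinearity is $X_p=2/(p-1)$.

**Theorem 6.1.** *Assume $(d\eta-1)(p-1)<4$, and let $u$ be a finite energy solution of (1.2). For almost every $x\in\mathbf K$ the limit*
$$\ell(x)=\lim_{t\to t_+}(t_+-t)^{\frac2{p-1}}|u(t,x)|$$
*exists, and either $\ell(x)=0$ or $\ell(x)^{p-1}=-\Pi(X_p)$. If $\Pi$ has real roots $X_-<X_+<X_p$, then $(t_+-t)^{X_+}u$ converges in $L^2$ and almost everywhere.*

**Remark 6.2.** Consider the minimally coupled field in a dust universe ($d=3$, $\eta=2/3$). For $p<3$ the function $(t_+-t)u$ converges, as in the linear theory [1], [15]. For $3<p<5$ the linear rate $(t_+-t)^{-1}$ occurs almost nowhere, and the nonzero value of $\ell$ does not depend on the data.

The condition on $p$ is sharp. On a flat torus with $m=0$ and $a=(t_+-t)^\eta$, the rescaled homogeneous fields defined below solve
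$$w''+\Pi'(X_p)w'+\Pi(X_p)w+|w|^{p-1}w=0.$$
The equilibria realize all the listed values of $\ell$. If $(d\eta-1)(p-1)\ge4$, then $\Pi'(X_p)\le0$ and the energy of this oscillator does not decrease. For a real solution with positive energy, $|w|$ then has no finite limit.

*Proof of the Theorem.* Put $T=-\ln(t_+-t)$ and $w=e^{-XT}u$, and let $n(T)=(t_+-t)^2a^{-2}$. We have $n'/n=-2(1-\eta)+O(e^{-\epsilon T})$. Since $R_g=a^{-2}\big(R_\gamma+2d\,a\ddot a+d(d-1)\dot a^2\big)$, equation (1.2) becomes
$$w_{TT}+\Pi'(X)w_T-n\Delta_{\mathbf K}w+\Pi(X)w+e^{((p-1)X-2)T}|w|^{p-1}w=f_0w+f_1w_T,\tag{6.1}$$
with $\|f_i(T)\|_{L^\infty}\lesssim e^{-\epsilon T}$.

Take $X=X_p$. By assumption $b:=\Pi'(X_p)>0$. For a large constant $C_1$, the functional
$$\mathcal E=\int_{\mathbf K}\frac12|w_T|^2+\frac n2|\nabla w|^2+\frac{\Pi(X_p)}2|w|^2+\frac{|w|^{p+1}}{p+1}+C_1$$
controls each of its terms, and
$$\mathcal E'\le-b\|w_T\|_{L^2}^2-(1-\eta)n\|\nabla w\|_{L^2}^2+Ce^{-\epsilon T}\mathcal E.$$
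Therefore
$$\sup_T\big(\|w_T\|_{L^2}+\|w\|_{L^{p+1}}\big)+\int^\infty\!\!\int_{\mathbf K}\big(|w_T|^2+n|\nabla w|^2\big)<\infty.\tag{6.2}$$
For a weak solution, this holds uniformly for the Galerkin approximations and passes to the limit by lower semicontinuity.

Let $\chi\in C_0^\infty(0,\infty)$ be such that $\chi(\rho)\big(\Pi(X_p)+\rho^{p-1}\big)\ge0$. The function $\chi(|w|)\bar w$ is a bounded Lipschitz function of $w$. After multiplication by a cut-off in time, it is an admissible test function in (6.1). We use cut-offs that equal $1$ on longer and longer intervals and vary only on two unit intervals.

After integration by parts, the contributions of $w_{TT}$, of $n\Delta_{\mathbf K}w$ and of the right-hand side are uniformly bounded by (6.2). So is the contribution of $bw_T$, because $\mathrm{Re}\big(\chi(|w|)\bar ww_T\big)$ is the $T$-derivative of a bounded function of $|w|$. We obtain
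$$\int^\infty\!\!\int_{\mathbf K}\chi(|w|)\big(\Pi(X_p)+|w|^{p-1}\big)|w|^2<\infty.\tag{6.3}$$

Choose countably many such $\chi$, so that at each $\rho>0$ with $\rho^{p-1}\ne-\Pi(X_p)$ one of them is nonzero. For almost every $x$, the time integrals in (6.2) and in all the inequalities (6.3) are finite. For such $x$, the oscillation of $w(\cdot,x)$ on $[T,T+1]$ tends to zero.

Suppose that one of these values $\rho$ were a cluster value of $|w(T,x)|$. Then $|w|$ would stay close to $\rho$ on infinitely many disjoint unit intervals, which contradicts (6.3). The cluster set in $[0,\infty]$ is thus finite. It is also connected, so it is a single point. By (6.2) and Fatou's lemma, this point is finite for almost every $x$. The first assertion follows.

For the second assertion take $X=X_+$. Then $\Pi(X)=0$, $\Pi'(X)>0$ and $\delta:=2-(p-1)X>0$. The functional
$$\mathcal E_+=\int_{\mathbf K}\frac12|w_T|^2+\frac n2|\nabla w|^2+\frac{e^{-\epsilon T}}2|w|^2+e^{-\delta T}\frac{|w|^{p+1}}{p+1}$$
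satisfies $\mathcal E_+'\le(-c+Ce^{-\epsilon T/2})\mathcal E_+$ for some $c>0$. Hence $\|w_T\|_{L^2}$ decays exponentially, and this bound again passes to Galerkin limits. So $\int^\infty|w_T|\,dT$ belongs to $L^2(\mathbf K)$, which gives both kinds of convergence. *Q.E.D.*

## 7. Conclusion

For the conformal coupling in dimensions $3$ to $5$, a self-interacting field is parametrized by finite energy data on a $C^0$ Big Bang or Big Crunch when $p\le1+4/(d-2+\eta)$, and for no larger $p\le p_S$. If both ends of the universe satisfy the hypotheses of Theorem 3.1, or the sufficient condition of Theorem 4.1, then $\mathfrak W_+\circ\mathfrak W_-^{-1}$ is a nonlinear scattering operator between them, defined for data of any size.

Several questions remain open. Our construction of $\mathfrak W_+$ at a $C^0$ Big Crunch does not cover $d\ge6$, $q<0$ or $q\ge(d^2-1)/12$, where we only have Theorem 6.1. We have proved that $p_*$ is optimal only for the conformal coupling. We also do not know whether the set $\mathbf S$ of Theorem 5.1 can be nonempty for smooth data.

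## 8. Appendix

We verify the asymptotics of $V$ and $\lambda$. Put $\mathsf t=t_+-t$. If $\eta<1$, integrating $1/a$ gives
$$s=\frac{\mathsf t^{1-\eta}}{c_0(1-\eta)}\big(1+O(\mathsf t^\epsilon)\big).$$
Together with (1.1), this yields
$$sa=O(\mathsf t),\qquad s\dot a=-\frac\eta{1-\eta}+O(\mathsf t^\epsilon),\qquad s^2a\ddot a=\frac{\eta(\eta-1)}{(1-\eta)^2}+O(\mathsf t^\epsilon).$$
Since $\lambda'/\lambda=(2-k(p-1))\dot a$, we obtain (1.4), possibly with a smaller $\epsilon$.

If $\eta\ge1$, then $\dot a$ is bounded, and so is $\lambda'/\lambda$. For $\eta>1$ we have $V=O(\mathsf t^{2\eta-2})$, and for $\eta=1$ we have $V-V_+=O(\mathsf t^\epsilon)$. In both cases
$$\int|V-V_+|\,d\tau=\int|V-V_+|\,a^{-1}dt<\infty.$$
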